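\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ecc}{\operatorname{ecc}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Near-Linear Lower Bounds for Dynamic Diameter and Radius\\ in Unweighted Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dense distance graphs make it possible to maintain the distances of a changing planar graph in sublinear time per operation.
We ask whether the same can be achieved for the parameters that depend on all the distances at once: the diameter, the radius and the Wiener index.
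Abboud, Mozes and Weimann~\cite{AMW} gave a negative answer for the diameter of \emph{weighted} planar graphs, assuming the Strong Exponential Time Hypothesis (SETH).

We show that under SETH each of the three parameters requires $n^{1-o(1)}$ amortized time per operation already in \emph{unweighted}, undirected planar graphs.
This holds even if arbitrary polynomial preprocessing is allowed, the updates are known in advance, and only $O(\log n)$ edges ever change.
Our construction, based on line arrangements, also gives an $n^{2-o(1)}$ bound on the total time of incremental and decremental algorithms, and lower bounds for fault-tolerant oracles and for dynamic approximation schemes.
\end{abstract}

\section{Introduction}
A planar graph can be cut into regions with small boundaries, and a shortest path passing through a region depends only on the distances between the boundary vertices of that region.
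These distances form the \emph{dense distance graph} of the region.
Fakcharoenphol and Rao~\cite{FR} showed how to run Dijkstra's algorithm on a union of dense distance graphs without reading most of their edges.
As a result, they obtained a data structure supporting edge updates and exact distance queries in $\Ot(n^{2/3})$ time.\footnote{The notation $\Ot(\cdot)$ hides polylogarithmic factors.}
The logarithmic factors were later reduced several times, among others by Gawrychowski and Karczmarz~\cite{GK}.
If the updates are known in advance, $\Ot(\sqrt n)$ time per operation is enough~\cite{DGW}.

Planarity also helps with computing the parameters that aggregate all the distances.
In general sparse graphs, the diameter requires $n^{2-o(1)}$ time unless SETH fails~\cite{RV}.
For planar graphs, Cabello~\cite{Cabello} gave truly subquadratic algorithms for the diameter and for the sum of all distances, also called the \emph{Wiener index}.
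The time needed for the diameter was then improved to $\Ot(n^{5/3})$~\cite{GKMSW}, and recently Zheng and Prigan~\cite{ZP} computed all eccentricities, and hence the diameter and the radius, in $\Ot(n^{3/2})$ time.
One would like to combine these two lines of work and maintain such parameters in sublinear time.

The first polynomial lower bounds for dynamic planar graphs are due to Abboud and Dahlgaard~\cite{AD}.
They showed that under the OMv conjecture, dynamic distances require $n^{1/2-o(1)}$ time per operation in weighted planar graphs and $n^{1/3-o(1)}$ time in unweighted ones.
They also applied their method to the diameter.
Abboud, Mozes and Weimann~\cite{AMW} adapted that construction and proved that under SETH, maintaining the diameter of a \emph{weighted} planar graph requires $n^{1-o(1)}$ amortized time, even in the incremental and decremental settings.

Edge lengths play a central role in this approach.
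It relies on a grid whose edge lengths grow with the size of the grid, so replacing the edges with paths enlarges the graph polynomially and weakens the bound.
Moreover, unweighted planar graphs have additional structure that algorithms can use.
For example, Abboud et al.~\cite{AMW} maintain their diameter under edge insertions in $n^{7/3+o(1)}$ total time, which is less than running the algorithm of~\cite{ZP} after each insertion.
Thus, the known results leave room for a sublinear algorithm in the unweighted case.

In this paper we show that there is no such algorithm unless SETH fails.
Maintaining the diameter, the radius or the Wiener index of an unweighted, undirected plane graph requires $n^{1-o(1)}$ amortized time per operation.
If only insertions or only deletions are allowed, the total time has to be $n^{2-o(1)}$.
The precise statement is Theorem~\ref{t:main}.
To our knowledge, the bounds for the radius and the Wiener index are new even for weighted graphs.

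The result has two limitations.
It does not narrow the gap between $n^{1/2}$ and $n^{2/3}$ for point-to-point distances, which is the central question about dynamic planar graphs.
Also, none of the algorithms mentioned above matches our bound.

\paragraph{Overview of the Result}
We reduce from the Orthogonal Vectors problem.
As in~\cite{AD,AMW}, the graph consists of two mirrored halves joined by a small number of \emph{links}, one per coordinate.
Each stored vector $a$ has a source in the first half and a matching target in the second half.
The halves are designed so that, up to a small perturbation encoding $a$, the source is equally far from its target through every link.
A query vector $b$ is encoded in the lengths of the links.
The distance from the source to its target then tells whether $a$ and $b$ are orthogonal.
All the other distances have to be no larger.

In the earlier constructions the sources lie along one side of a grid.
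Their distances to the links form a one-parameter family, and telling $m$ sources apart takes lengths of order $m$.
Our new ingredient is a \emph{two}-parameter family, described in Section~\ref{s:base}.
We take $d$ families of parallel lines such that each of $m$ lattice points lies on one line of every family.
Each half is the adjacency graph of the cells of this arrangement.
It has unit lengths and only $O(d^4m)$ vertices.
The distance between two cells is the number of lines separating them.
Consequently, the distance from a lattice point to each of $2d$ extreme cells is an \emph{exactly} affine function of the point.
We attach the links to these cells and rotate the second half by $180$ degrees.
The affine terms then cancel for matching points, whereas for any other two points some link gives a strictly shorter route.

Each of the lattice points corresponds to a face of length $2d$, with one vertex facing each link.
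In Section~\ref{s:encode} we put a small gadget inside this face.
It stores an arbitrary vector and has no effect on the rest of the graph.
One variant of the gadget works for the diameter and the Wiener index, and another one for the radius.

\paragraph{Model of Computation}
We work in the word-RAM model with words of $\Theta(\log n)$ bits.
The algorithms may be randomized.
We only require that for every fixed sequence of operations, each answer is correct with probability at least $2/3$.

\paragraph{Outline of the Paper}
Section~\ref{s:pre} collects the definitions and the facts that we need.
In Section~\ref{s:base} we build the underlying graph and compute its distances.
In Section~\ref{s:encode} we encode vectors in it.
The lower bounds are derived in Section~\ref{s:lower}, and their consequences are given in Section~\ref{s:impli}.

\section{Preliminaries}\label{s:pre}
\subsection{Distance Parameters and Dynamic Algorithms}
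From now on, all graphs are simple, connected, undirected and unweighted.
We write $\dist_G(u,v)$ for the distance between $u$ and $v$ in $G$.
The \emph{eccentricity} of $u$ is $\ecc(u)=\max_v\dist_G(u,v)$.
The \emph{diameter} and the \emph{radius} of $G$ are the largest and the smallest eccentricity, respectively.
The \emph{Wiener index} $W(G)$ is the sum of the distances over all unordered pairs of vertices.

An \emph{operation} is an edge insertion, an edge deletion, or a query for the current value of the parameter.
An algorithm has preprocessing time $P(n)$ and amortized time $U(n)$ if it handles an initial graph on $n$ vertices followed by any $k$ operations in $O(P(n)+kU(n))$ total time.
It is \emph{incremental} (\emph{decremental}) if its only updates are insertions (deletions), and \emph{offline} if it is given the whole sequence of operations in advance.

\subsection{Orthogonal Vectors}
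Two Boolean vectors $a$ and $b$ are \emph{orthogonal} if there is no $i$ with $a_i=b_i=1$.
In the Orthogonal Vectors problem we are given sets $\cA$ and $\cB$ of $M$ vectors each, and we have to decide if some $a\in\cA$ is orthogonal to some $b\in\cB$.
Williams~\cite{Williams} showed that SETH implies the following.

\begin{hypothesis}[OV Hypothesis]
For every $\gamma>0$ there is a constant $c$ such that no bounded-error randomized algorithm solves Orthogonal Vectors in dimension $c\log M$ in $O(M^{2-\gamma})$ time.
\end{hypothesis}

We index the coordinates with the residues modulo $2d$, where $d\geq 6$ is even and $d=O(\log M)$.
We also assume that
\begin{equation}\label{e:pad}
a_0=a_d=0\text{ for all }a\in\cA,\qquad b_0=b_d=1\text{ for all }b\in\cB.
\end{equation}
Both conditions can be met by adding coordinates in which all vectors of $\cA$ are zero.
For residues $i$ and $j$, let $\delta(i,j)\in\{0,\ldots,d\}$ denote their distance on the cycle of length $2d$.
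We will repeatedly use the fact that for every Boolean vector $x$,
\begin{equation}\label{e:lip}
\min_j\{x_j+\delta(i,j)\}=x_i.
\end{equation}

\subsection{Line Arrangements and Their Cell Graphs}
A finite set of lines, not all parallel, cuts the plane into open convex \emph{cells}.
The \emph{cell graph} has a vertex for each cell, and two cells are adjacent if they share a side.
As the dual of a plane subdivision, it is a plane graph.
The unbounded cells lie on its outer face, in their cyclic order.
Each crossing point of the lines corresponds to an inner face, bounded by the cycle of the cells around this point.
The cell graph of $\Lambda$ lines has size $O(\Lambda^2)$.
It can be built in $\Ot(\Lambda^2)$ time by sorting the crossings along each line.
The following property is well known.

\begin{fact}\label{f:sep}
The distance between two cells in the cell graph equals the number of lines separating them.
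\end{fact}
\begin{proof}
Each edge crosses one line, and a path has to cross every separating line.
Conversely, join the two cells by a segment that avoids all the crossing points.
It crosses each separating line once and meets no other line.
\end{proof}

\section{A Planar Graph with Many Tied Shortest Paths}\label{s:base}
\subsection{The Components}
Fix an integer $N\geq 1$.
Set $R=2dN$ and $\Lambda=dR$.

\paragraph{The Lines}
For $f=0,\ldots,d-1$, let $\ell_f(x,y)=x+fy$.
The $f$-th \emph{family} consists of the parallel lines $\ell_f=t$ for $t=1,\ldots,R$.
Let $A$ be the cell graph of all these $\Lambda$ lines.
It has size $O(d^4N^2)$.
Since a cell is convex, it has at most $2d$ sides.

\paragraph{The Hubs}
The $d$ lines $\ell_f=0$ cut the plane into $2d$ open cones $C_0,\ldots,C_{2d-1}$, numbered cyclically modulo $2d$.
Thus, $C_{i+d}=-C_i$.
Let $\sigma_i(f)\in\{-1,1\}$ be the sign of $\ell_f$ on $C_i$.
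The sign vectors $\sigma_i$ and $\sigma_j$ differ in exactly $\delta(i,j)$ positions.

Consider a ray from the origin contained in $C_i$.
All its sufficiently distant points satisfy $\ell_f>R$ when $\sigma_i(f)=1$, and $\ell_f<1$ when $\sigma_i(f)=-1$.
Hence they lie in a single cell, which we call the \emph{hub} $h_i$.
The hubs $h_0,\ldots,h_{2d-1}$ are distinct and appear on the outer face of $A$ in this cyclic order.
For a cell $c$, we write $\lambda_i(c)=\dist_A(c,h_i)$.

\paragraph{The Sites}
A \emph{site} is a point of $\{2,4,\ldots,2N\}^2$.
For a site $p$, each $\ell_f(p)$ is an integer between $2$ and $R$, so $p$ lies on exactly one line of each family.
The $2d$ cells around $p$ are called its \emph{sectors}.
We denote by $p^i$ the sector contained in $p+C_i$.
The cycle $p^0,\ldots,p^{2d-1}$ bounds a face of $A$, which we call the \emph{face of $p$}.
We write $\mu_i(p)=\lambda_i(p^i)$.

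Distinct sites $p$ and $q$ have no common sector.
Indeed, for some $f$ the numbers $\ell_f(p)$ and $\ell_f(q)$ are distinct and even, so a line of the $f$-th family passes strictly between $p$ and $q$.

For a vector $v\in\mathbb{Z}^2$, define
\[
g_i(v)=\sum_{f}\sigma_i(f)\,\ell_f(v),\qquad \|v\|=\sum_f|\ell_f(v)|.
\]
For $v\neq 0$, let $I(v)$ be the set of those $i$ for which $v$ lies in the closure of $C_i$.
It consists of one residue or of two consecutive residues.

\begin{lemma}\label{l:hubs}
For all residues $i,j$, all cells $c$ and all sites $p,q$ we have:
\begin{enumerate}[label=(\alph*)]
\item $\lambda_i(c)+\lambda_{i+d}(c)=\Lambda$ and $\dist_A(h_i,h_j)=R\,\delta(i,j)$,
\item $\lambda_i(p^j)=\mu_i(p)+\delta(i,j)$ and $\dist_A(p^i,p^j)=\delta(i,j)$,
\item $\mu_i(p)+\mu_{i+d}(q)=\Lambda-d-g_i(p-q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We count separating lines and apply Fact~\ref{f:sep}.
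The hubs $h_i$ and $h_j$ are separated exactly by the lines of the families with $\sigma_i(f)\neq\sigma_j(f)$.
In particular, every line separates $h_i$ from $h_{i+d}$, and so it separates $c$ from exactly one of them.
This gives~(a).

A line avoiding $p$ has all the sectors of $p$ on one side.
The line of the $f$-th family through $p$ has $p^i$ and $h_i$ on the same side, and it separates them from $p^j$ if and only if $\sigma_i(f)\neq\sigma_j(f)$.
This gives~(b).

It also follows that $\mu_i(p)$ counts the lines that avoid $p$ and separate $p$ from $h_i$.
The $f$-th family contains $R-\ell_f(p)$ such lines if $\sigma_i(f)=1$, and $\ell_f(p)-1$ such lines otherwise.
In both cases, its contribution to $\mu_i(p)+\mu_{i+d}(q)$ is $R-1-\sigma_i(f)\,\ell_f(p-q)$.
Summing over $f$ gives~(c).
\end{proof}

\begin{lemma}\label{l:gain}
Let $v\in\mathbb{Z}^2$ be non-zero.
Then $\|v\|\geq d-1$.
Moreover, $g_i(v)=\|v\|$ for $i\in I(v)$, and $g_i(v)\leq\|v\|-2$ for $i\notin I(v)$.
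\end{lemma}
\begin{proof}
The values $\ell_f(v)$ are integers and at most one of them is zero, so $\|v\|\geq d-1$.
The closure of $C_i$ is given by the inequalities $\sigma_i(f)\ell_f\geq 0$.
If $v$ satisfies all of them, then $g_i(v)=\|v\|$.
Each violated inequality makes $g_i(v)$ smaller than $\|v\|$ by a further $2|\ell_f(v)|\geq 2$.
\end{proof}

\subsection{Joining Two Copies}
\paragraph{The Halves}
Let $A'$ be a second copy of $A$, and denote by $c'$ the copy of a cell $c$.
A \emph{half} is a graph obtained from $A$ (or $A'$) by adding vertices and edges in such a way that it stays plane, the hubs stay on the outer face, and the distances between the cells do not change.
Let $X\supseteq A$ and $X'\supseteq A'$ be two halves.

\paragraph{The Links}
Fix an integer $T\geq 2d$.
A \emph{link} is a path $z_0,z_1,\ldots,z_{2T}$ together with some of the $T$ \emph{chords} $z_{2k-2}z_{2k}$.
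Its \emph{length} is the distance between its ends, that is, $2T$ minus the number of chords present.
If a link has length $w$, then the distances $\alpha,\alpha'$ from any of its vertices to the two ends, measured inside the link, satisfy
\begin{equation}\label{e:link}
\alpha,\alpha'\leq w,\qquad w\leq\alpha+\alpha'\leq w+1.
\end{equation}

The graph $G$ consists of $X$, $X'$ and $2d$ links, where the $i$-th link has ends $h_i$ and $h'_{i+d}$.
The shift by $d$ preserves the cyclic order of the hubs.
Hence, we can draw the halves around the two poles of a sphere and the links along meridians, so $G$ is planar.
The chords will be the only edges that are ever inserted or deleted.

We say that the links are \emph{set to $(L,\tau)$}, where $L\geq 2d$ is an integer and $\tau\in\{0,1\}^{2d}$, if the $i$-th link has length $L+\tau_i$ for each $i$.
The cells of both halves and the vertices of the links are called the \emph{base vertices}.

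\begin{lemma}\label{l:join}
Suppose the links are set to $(L,\tau)$. Then:
\begin{enumerate}[label=(\alph*)]
\item The distance in $G$ between two vertices of the same half equals their distance in this half.
\item For $x\in X$ and $y\in X'$,
\[
\dist_G(x,y)=\min_i\left\{\dist_X(x,h_i)+L+\tau_i+\dist_{X'}(h'_{i+d},y)\right\}.
\]
\item Any two base vertices are at distance at most $\Lambda+L+2$.
\item Every base vertex is at distance at least $\Lambda+L$ from some base vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a path leaves $X$ through the $i$-th link, moves inside $X'$, and returns through the $j$-th link.
This excursion is longer than $\dist_{X'}(h'_{i+d},h'_{j+d})$, which by Lemma~\ref{l:hubs}(a) equals $\dist_X(h_i,h_j)$.
Thus, a shortest path makes no such excursion.
The same holds with the halves exchanged, and (a) and~(b) follow.

We now prove~(c).
Two cells of the same half are at distance at most $\Lambda$.
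For cells in different halves, consider the routes through the links $0$ and $d$.
By Lemma~\ref{l:hubs}(a) their total length is at most $2\Lambda+2L+2$, so one of them has length at most $\Lambda+L+1$.
By~\eqref{e:link}, a vertex of a link is at distance at most $L+1$ from a hub of either half, and hence at most $\Lambda+L+1$ from any cell.
Finally, two vertices of links can be connected through $X$ or through $X'$.
By~\eqref{e:link}, these two routes have total length at most $2\Lambda+2(L+2)$.

For~(d), part~(b) and Lemma~\ref{l:hubs}(a) give $\dist_G(c,c')\geq\Lambda+L$ for every cell $c$.
Let $z$ be an inner vertex of the $i$-th link, at distances $\alpha$ from $h_i$ and $\alpha'$ from $h'_{i+d}$ inside the link.
The link $i+d$ joins $h_{i+d}$ with $h'_i$.
On a shortest path between its ends, choose the vertex $y$ at distance $\eta=\min(\alpha',L)$ from $h_{i+d}$.
Its distance from $h'_i$ inside the link is at least $L-\eta$.
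A path from $z$ to $y$ first leaves the link $i$ through one of its ends, and last enters the link $i+d$ through one of its ends.
There are three cases.
\begin{itemize}
\item If these ends are $h_i$ and $h_{i+d}$, the length is at least $\alpha+\Lambda+\eta\geq\Lambda+L$, because $\alpha+\alpha'\geq L$.
\item If they are $h'_{i+d}$ and $h'_i$, the length is at least $\alpha'+\Lambda+L-\eta\geq\Lambda+L$.
\item Otherwise they are two copies of the same cell, so their distance is at least $\Lambda+L$.\qedhere
\end{itemize}
\end{proof}

\section{Encoding Vectors}\label{s:encode}
In this section each of the $N^2$ sites $p$ is assigned a vector $a(p)\in\cA$.
These vectors determine the halves.
A vector $b\in\cB$ only affects the chords.

\paragraph{The Wheels}
Let $K\geq d/2$ be an integer and let $\beta\in\{0,1\}^{2d}$.
A \emph{$(K,\beta)$-wheel} at a site $p$ consists of a new vertex, called its \emph{center}, and $2d$ new paths, called its \emph{spokes}.
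The $i$-th spoke has length $K+\beta_i$ and joins the center with $p^i$.
The wheel is drawn inside the face of $p$.

\begin{lemma}\label{l:wheel}
Adding one wheel at each site of $A$ yields a half $X$.
If $s_p$ is the center of a $(K,\beta)$-wheel at $p$, then $\dist_X(s_p,h_i)=\mu_i(p)+K+\beta_i$.
\end{lemma}
\begin{proof}
A path passing through a wheel spends at least $2K\geq d$ edges to get from one sector of a site to another.
By Lemma~\ref{l:hubs}(b), these sectors are at distance at most $d$ in $A$.
Hence, the distances between the cells do not change.
By Lemma~\ref{l:hubs}(b) and~\eqref{e:lip},
\[
\dist_X(s_p,h_i)=\min_j\{K+\beta_j+\mu_i(p)+\delta(i,j)\}=\mu_i(p)+K+\beta_i.\qedhere
\]
\end{proof}

\subsection{The Diameter}\label{s:diam}
Let $\beta_i(p)=1-a_i(p)$ and $\tau_i=1-b_i$.
The number
\[
\theta(p)=\min_i\{\beta_i(p)+\tau_i\}
\]
is non-negative, and it is positive if and only if $a(p)$ and $b$ are orthogonal.

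At each site $p$, we add to $A$ a $(d,\beta(p))$-wheel with center $s_p$, and we add to $A'$ a $(d,0)$-wheel with center $t_p$.
Let $G_0$ be the graph obtained by joining these halves with links set to $(L,\tau)$.
Put $B=\Lambda+L+d$.

\begin{lemma}\label{l:pairs}
For every site $p$ we have $\dist_{G_0}(s_p,t_p)=B+\theta(p)$.
For distinct sites $p$ and $q$,
\[
\dist_{G_0}(s_p,t_q)=B-\|p-q\|+\min_{i\in I(p-q)}\{\beta_i(p)+\tau_i\}\leq B.
\]
\end{lemma}
\begin{proof}
Lemmas~\ref{l:join}(b), \ref{l:wheel} and~\ref{l:hubs}(c) give
\begin{align*}
\dist_{G_0}(s_p,t_q)&=\min_i\left\{\mu_i(p)+d+\beta_i(p)+L+\tau_i+\mu_{i+d}(q)+d\right\}\\
&=B+\min_i\left\{\beta_i(p)+\tau_i-g_i(p-q)\right\}.
\end{align*}
For $p=q$ all the terms $g_i(p-q)$ vanish.
Let $p\neq q$.
As $0\leq\beta_i(p)+\tau_i\leq 2$, Lemma~\ref{l:gain} shows that the minimum is attained at some $i\in I(p-q)$.
This gives the formula, whose value is at most $B-(d-1)+2\leq B$.
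\end{proof}

It remains to make the other vertices irrelevant.
Let $H=d+4$.
We obtain the graph $G_{\mathrm{diam}}$ from $G_0$ by attaching to each center a new path of length $H$, called its \emph{tail}.

\begin{lemma}\label{l:diam}
The diameter of $G_{\mathrm{diam}}$ equals $B+2H+\max_p\theta(p)$.
In particular, it exceeds $B+2H$ if and only if $b$ is orthogonal to some $a(p)$.
\end{lemma}
\begin{proof}
The tails do not affect the distances between the vertices of $G_0$.
Every vertex of $G_0$ is within distance $d+1$ of a base vertex.
By Lemma~\ref{l:join}(c), the diameter of $G_0$ is at most
\[
\Lambda+L+2+2(d+1)=B+H.
\]
Hence, if at least one of two vertices belongs to $G_0$, their distance is at most $B+2H$.
Two vertices on tails of the same half are at distance at most $2H+2(d+1)+\Lambda$.
This is at most $B+2H$, since $L\geq 2d\geq d+2$.

The remaining pairs lie on the tails of some $s_p$ and $t_q$.
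The largest distance between these two tails is $2H+\dist_{G_0}(s_p,t_q)$, and the claim follows from Lemma~\ref{l:pairs}.
\end{proof}

\subsection{The Wiener Index}
We use the same graph $G_0$.
For $x,y\in\{0,1\}$, let $G_{xy}$ be $G_0$ with $x$ new leaves attached to each $s_p$ and $y$ new leaves attached to each $t_q$.

\begin{lemma}\label{l:wiener}
The vectors $a(p)$ can be preprocessed in $O(dN^4)$ time so that, given $b$, $L$ and the Wiener indices of the four graphs $G_{xy}$, we can decide in $O(d)$ time if $b$ is orthogonal to some $a(p)$.
\end{lemma}
\begin{proof}
Leaves do not affect the distances between other vertices.
In the following alternating sum, all pairs cancel except for those consisting of one new leaf from each half:
\[
W(G_{11})-W(G_{10})-W(G_{01})+W(G_{00})=\sum_{p,q}\left(\dist_{G_0}(s_p,t_q)+2\right).
\]
Define the \emph{type} of an ordered pair of distinct sites $(p,q)$ to be the set $I(p-q)$ together with the bits $\beta_i(p)$ for $i\in I(p-q)$.
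There are $O(d)$ types.
In the preprocessing we count the pairs of each type and compute $\sum_{p\neq q}\|p-q\|$.

The minimum in Lemma~\ref{l:pairs} depends only on $\tau$ and on the type of $(p,q)$.
We can therefore compute the total contribution of the pairs with $p\neq q$ in $O(d)$ time.
After subtracting it, we are left with $N^2(B+2)+\sum_p\theta(p)$.
It suffices to check if $\sum_p\theta(p)$ is positive.
\end{proof}

\subsection{The Radius}
The radius is a minimum of maxima, so it calls for a different encoding.
We give each site one target per coordinate.
Lemma~\ref{l:join}(d) will prevent the base vertices from having small eccentricity.

At each site $p$, we add to $A$ a $(d/2,0)$-wheel with center $s_p$.
The second half has no wheels.
Instead, for each site $p$ and each $i$ with $a_i(p)=1$, we attach a leaf to the cell $(p^{i+d})'$.
Let $G_{\mathrm{rad}}$ be the graph obtained by joining these halves with links set to $(L,b)$.
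Put $\rho=\Lambda+L-d/2$.
In this subsection, distances without a subscript refer to $G_{\mathrm{rad}}$.

\begin{lemma}\label{l:center}
If $a(p)$ and $b$ are orthogonal, then $\ecc(s_p)\leq\rho+1$.
Otherwise, $\ecc(s_p)=\rho+2$.
\end{lemma}
\begin{proof}
Every vertex of the first half is at distance at most $\Lambda+d\leq\rho$ from $s_p$.
Lemma~\ref{l:hubs}(c) with $q=p$ gives $\mu_i(p)\leq\Lambda-d$.
Hence, by~\eqref{e:link}, a vertex of the $i$-th link is at distance at most $\mu_i(p)+d/2+L+1\leq\rho+1$ from $s_p$.

For a cell $c'$ of the second half, Lemmas~\ref{l:join}(b) and~\ref{l:wheel} give
\begin{equation}\label{e:rad}
\dist(s_p,c')=L+d/2+\min_i\left\{\mu_i(p)+\lambda_{i+d}(c)+b_i\right\}.
\end{equation}

Assume first that $c$ is not a sector of $p$.
Then the segment from $p$ to a point of $c$ crosses some line that avoids $p$.
Choose $i$ such that $c\subseteq p+C_{i+d}$.
We compute the contribution of each line to $\mu_i(p)+\lambda_{i+d}(c)$.
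\begin{itemize}
\item Each of the $d$ lines through $p$ has $c$ on the same side as $h_{i+d}$, and contributes $0$.
\item A line that avoids $p$ and separates $p$ from $c$ is crossed when we move from $p$ in a direction belonging to $C_{i+d}$.
Thus, it has $p$ on the side of $h_i$ and $c$ on the side of $h_{i+d}$, and it contributes $0$.
\item Any other line has $p$ and $c$ on the same side. It separates them from exactly one of $h_i$ and $h_{i+d}$, and contributes $1$.
\end{itemize}
It follows that $\mu_i(p)+\lambda_{i+d}(c)\leq\Lambda-d-1$.
By~\eqref{e:rad}, $\dist(s_p,c')\leq\rho$.
A leaf attached to $c'$ is thus at distance at most $\rho+1$ from $s_p$.

Now let $c=p^{j+d}$.
By Lemma~\ref{l:hubs}(b) and~(c), $\mu_i(p)+\lambda_{i+d}(c)=\Lambda-d+\delta(i,j)$.
From~\eqref{e:rad} and~\eqref{e:lip} we obtain $\dist(s_p,c')=\rho+b_j$.
Since $c$ is not a sector of any other site, $c'$ has a leaf if and only if $a_j(p)=1$.
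Therefore, no vertex is farther than $\rho+2$ from $s_p$, and this distance is attained if and only if $a_j(p)=b_j=1$ for some $j$.
\end{proof}

\begin{lemma}\label{l:radius}
The radius of $G_{\mathrm{rad}}$ is at most $\rho+1$ if and only if $b$ is orthogonal to some $a(p)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:center}, it is enough to show that every vertex other than a center has eccentricity at least $\rho+2$.
By Lemma~\ref{l:join}(d), a base vertex has eccentricity at least $\Lambda+L=\rho+d/2\geq\rho+3$.
A leaf is adjacent to a base vertex, so its eccentricity is at least $\rho+2$.

Let $z$ be the vertex of the $j$-th spoke of $p$ that lies $k$ edges away from $s_p$, where $1\leq k<d/2$.
A path from $z$ to a hub leaves the spoke either at $s_p$ or at $p^j$.
Hence,
\[
\dist(z,h_i)=\mu_i(p)+d/2+\min\{k,\ \delta(i,j)-k\}.
\]
For any residue $u$, Lemmas~\ref{l:join}(b) and~\ref{l:hubs} now give
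\begin{align*}
\dist\left(z,(p^{u+d})'\right)&=\rho+\min_i\left\{b_i+\delta(i,u)+\min\{k,\ \delta(i,j)-k\}\right\}\\
&\geq\rho+\min\{k+b_u,\ \delta(j,u)-k\},
\end{align*}
where we used~\eqref{e:lip} and the triangle inequality for $\delta$.

If $k\geq 2$, take $u=j+d$.
The last minimum is then at least $\min\{k,d-k\}\geq 2$.
If $k=1$, take $u\in\{0,d\}$ such that $\delta(j,u)\geq d/2$.
By~\eqref{e:pad} we have $b_u=1$, so the last minimum is at least $\min\{2,d/2-1\}=2$.
\end{proof}

\section{Lower Bounds for Dynamic Planar Graphs}\label{s:lower}
Let us summarize Section~\ref{s:encode}.
Consider a group of $m=N^2$ vectors of $\cA$; a smaller group can be padded by repeating a vector.
For each of the three parameters, we have defined at most four plane graphs associated with this group.
Each of them has $n$ vertices, where
\[
\max(m,dT)\leq n=O(d^4m+dT),
\]
and can be built in $\Ot(d^4m+dT)$ time.
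The maximum degree is $O(d)$.
After an $O(dm^2)$-time preprocessing of the group, we can test if it contains a vector orthogonal to $b$ as follows.
We set the links according to $b$, using any $L\geq 2d$ with $T\leq L<2T$.
Then we query the parameter once in each graph and apply Lemma~\ref{l:diam}, \ref{l:wiener} or~\ref{l:radius}.
We call this a \emph{test}.

\begin{theorem}\label{t:main}
Assume the OV Hypothesis and let $\epsilon>0$.
Consider the problem of maintaining the diameter, the radius, or the Wiener index of a connected, unweighted, undirected planar graph on $n$ vertices.
\begin{enumerate}[label=(\alph*)]
\item No fully dynamic algorithm has polynomial preprocessing time and $O(n^{1-\epsilon})$ amortized time per operation.
This holds even if all the updates concern a set of $O(\log n)$ edges given in advance.
\item No incremental or decremental algorithm performs the preprocessing and $O(n)$ operations in $O(n^{2-\epsilon})$ total time.
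\end{enumerate}
Both statements hold even for offline algorithms, for a fixed embedding, and for graphs of maximum degree $O(\log n)$.
\end{theorem}
\begin{proof}
We may assume $\epsilon<1$.
Let $\cA,\cB$ be an instance of Orthogonal Vectors with $M$ vectors in each set and $d=O(\log M)$.
In both reductions, the operations do not depend on the previous answers.
We run $O(\log M)$ independent copies of the algorithm and take the majority answer, so that all the answers are correct with high probability.
In both reductions $n\geq M^{\Omega(1)}$, and hence $d=O(\log n)$.

(a) Suppose the preprocessing takes $O(n^{\kappa})$ time, where $\kappa\geq 2$.
Set $N=\lceil M^{1/(4\kappa)}\rceil$, $m=N^2$ and $T=L=2d$.
Then $n=\Ot(m)$.
Split $\cA$ into $\lceil M/m\rceil$ groups.
For each group, we build its graphs and perform the tests for all $b\in\cB$.
In each link we keep all the chords except possibly the last one, whose presence decides if the length is $L$ or $L+1$.
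Thus, only $2d$ edges of each graph ever change, and a test takes $O(d)$ operations.
The total time is
\[
\Ot\left(\frac{M}{m}\left(m^{\kappa}+Mm^{1-\epsilon}\right)\right)=\Ot\left(M^{3/2}+M^{2-\epsilon/(2\kappa)}\right).
\]
The exponents are smaller than $2$ and do not depend on the constant in $d=O(\log M)$.
This contradicts the OV Hypothesis.

(b) Set $N=\lceil M^{1/4}\rceil$, $m=N^2$ and $T=2d+2m$.
Again, $n=\Ot(m)$.
Split both $\cA$ and $\cB$ into groups of size $m$, and preprocess each group of $\cA$ once.
For each pair of groups, we build the graphs of the first group anew and perform the $m$ tests given by the second group.

In the decremental case, the $k$-th test, for $k=0,\ldots,m-1$, uses $L=T+2k$.
All the required lengths lie between $T$ and $2T$, and the length of every link grows from one test to the next.
Hence, starting with all the chords present, we only need to delete chords.
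Each graph undergoes at most $2dT+m=O(n)$ operations.
In the incremental case, we go through the same sequence of graphs backwards.
The total time is
\[
\Ot\left(\frac{M}{m}\cdot m^2+\left(\frac{M}{m}\right)^2m^{2-\epsilon}\right)=\Ot\left(M^{2-\epsilon/2}\right),
\]
which again contradicts the OV Hypothesis.
\end{proof}

\section{Implications}\label{s:impli}
\paragraph{Fault-Tolerant Oracles}
Here the graph $G$ is fixed.
A query gives a set $F$ of failed edges and asks for a parameter of $G\setminus F$.
Every graph arising in the proof of Theorem~\ref{t:main}(a) is obtained from the graph with all the chords by deleting $O(\log n)$ edges.
For such sets $F$ we have $2^{o(|F|)}=n^{o(1)}$, so the same proof gives the following.

\begin{corollary}
Assume the OV Hypothesis and let $\epsilon>0$.
No oracle for unweighted planar graphs can be built in polynomial time and report the diameter, the radius, or the Wiener index of $G\setminus F$ in $2^{o(|F|)}\cdot n^{1-\epsilon}$ time.
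\end{corollary}

\paragraph{Dynamic Approximation Schemes}
The graphs in the proof of Theorem~\ref{t:main}(a) have diameter $O(\Lambda)=\Ot(\sqrt n)$.
Hence, for some $\epsilon$ with $1/\epsilon=\Ot(\sqrt n)$, a $(1+\epsilon)$-approximation of their diameter or radius determines the exact value.
For this $\epsilon$ and any $\gamma\in(0,2)$, we have $(1/\epsilon)^{2-\gamma}=\Ot(n^{1-\gamma/2})$.

\begin{corollary}
Assume the OV Hypothesis and let $\gamma\in(0,2)$.
No algorithm can, for every given $\epsilon>0$, maintain a $(1+\epsilon)$-approximation of the diameter or the radius of a fully dynamic unweighted planar graph with preprocessing time polynomial in $n/\epsilon$ and amortized time $(1/\epsilon)^{2-\gamma}\cdot n^{o(1)}$.
\end{corollary}

\paragraph{Summaries of Regions}
The dense distance graph of an unweighted region with $O(1)$ boundary vertices takes $O(\log n)$ bits, and it determines how the region affects all the distances outside of it.
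For the diameter, no comparable summary exists.
This statement needs no hypothesis.
In weighted planar graphs, a related communication lower bound for the diameter was shown by Abboud, Cohen-Addad and Klein~\cite{ACK}.

\begin{corollary}
There is a family of $2^{\Omega(n)}$ unweighted plane regions, each with $O(n)$ vertices and with the same $12$ boundary vertices on the outer face, that has the following property.
For any two regions $X_1,X_2$ of the family, there is a graph $Y$ attached only to the boundary vertices such that $X_1\cup Y$ and $X_2\cup Y$ are planar and have different diameters.
\end{corollary}
\begin{proof}
Let $d=6$ and $N=\lceil\sqrt n\rceil$.
For every set $S$ of sites, take the first half of $G_{\mathrm{diam}}$, including its tails, where $\beta(p)$ is the all-ones vector for $p\in S$ and the zero vector otherwise.
The boundary vertices are the hubs.
Suppose that two sets differ at a site $q$.
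Let $Y$ consist of the links, set to $(2d,0)$, and of the second half with all its tails removed except for the tail of $t_q$.
By the proof of Lemma~\ref{l:diam}, which does not use~\eqref{e:pad}, the diameter of the union is $B+2H+1$ if $q\in S$, and $B+2H$ otherwise.
\end{proof}

\end{document}
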